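\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sing}{X^{\rm sing}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}

\title[Duality over the completed group ring]{Duality over the completed group ring for arithmetic groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be an $S$-arithmetic group over a global function field of characteristic $p$, and let $\Lambda$ be the mod $p$ completed group ring of its closure at one place outside $S$. We prove that $H^*(\Gamma;\Lambda)$ is concentrated in the dimension of the Euclidean building, where it is nonzero and finitely presented. We assume that the ambient simply connected group has inner type $A$ at the places of $S$, or has a nontrivial rational central element.
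\end{abstract}

\maketitle

Throughout, $K$ is a global function field of characteristic $p$, and $S$ is a finite nonempty set of places of $K$ with ring of $S$-integers $\mathcal{O}_S$. Let $\bf G$ be a simply connected, absolutely almost simple $K$-group, and write $X_v$ for the Euclidean building of ${\bf G}(K_v)$. Then ${\bf G}(\mathcal{O}_S)$ acts on $X=\prod_{v\in S}X_v$, whose dimension is
$$k=\sum_{v\in S}{\rm rank}_{K_v}{\bf G}.$$
We assume that $k\geq 1$.

Two theorems single out the degree $k$. The first is due to Bux--K\"ohl--Witzel \cite{BKW}.

\begin{theorem}\label{t:bkw}
The group ${\bf G}(\mathcal{O}_S)$ is of type $F_{k-1}$.
\end{theorem}

The second is due to Wortman \cite{W}, and to Stuhler \cite{St} for ${\bf SL_2}$.

\begin{theorem}\label{t:w}
If $\bf G$ is $K$-isotropic, then $H^k(\Gamma;\Fp)$ is infinite for every residually $p$-finite subgroup $\Gamma$ of finite index in ${\bf G}(\mathcal{O}_S)$.
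\end{theorem}

So in the isotropic case these groups have none of the finiteness that Borel--Serre duality provides over number fields. We show that finiteness and duality both reappear at the top of a congruence tower.

Fix a place $w\notin S$ and a finite-index subgroup $\Gamma\leq{\bf G}(\mathcal{O}_S)$. Let $\Gamma_n$ be the group of elements of $\Gamma$ that are congruent to the identity modulo $w^n$, and put
$$\Lambda=\varprojlim_n\,\Fp[\Gamma/\Gamma_n].$$

\begin{theorem}\label{t:mt}
Suppose that one of the following holds.
\begin{itemize}
\item[(A)] For each $v\in S$, the group $\bf G$ is of inner type $A$ over $K_v$.
\item[(B)] The center of ${\bf G}(K)$ is nontrivial.
\end{itemize}
Then $H^i(\Gamma;\Lambda)=0$ for all $i\neq k$, and $H^k(\Gamma;\Lambda)$ is a nonzero finitely presented $\Lambda$-module.
\end{theorem}

The vanishing has an elementary meaning. If $i\neq k$, then every class in $H_i(\Gamma_n;\Fp)$ has zero transfer to $\Gamma_{n'}$ once $n'$ is large. For $i<k$, Theorem~\ref{t:bkw} lets us use one $n'$ for all classes. In degree $k$, the proof shows that the classes killed by transfer form a subspace of finite codimension, so only a finite part of the infinite group in Theorem~\ref{t:w} persists up the tower.

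Let $\sing\subseteq X$ be the set of points with nontrivial stabilizer in $\Gamma$.

\begin{corollary}\label{c:dual}
In Theorem~\ref{t:mt}, suppose that all torsion in $\Gamma$ is $p$-torsion, and let $\mathcal{D}=H^k(\Gamma;\Lambda)$. Then $\mathcal{D}$ has a resolution of length $k$ by finitely generated free $\Lambda$-modules, and for every $\Lambda$-module $M$,
$$H^i_\Gamma(X,\sing;M)\cong{\rm Tor}^\Lambda_{k-i}(\mathcal{D},M).$$
If $\bf G$ is $K$-anisotropic, then the left side is $H^i(\Gamma;M)$.
\end{corollary}

Over number fields, Calegari--Emerton \cite[Conjecture 1.5]{CE} predict a vanishing of completed homology that, by Poincar\'e duality, makes cohomology with coefficients in the completed group ring vanish below the middle degree. Theorem~\ref{t:mt} is the analogous statement for function fields, with coefficients in the defining characteristic. Studenmund--Wortman \cite{SW} proved a different substitute for duality for arithmetic lattices in products of trees, in which $p$ is inverted.

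Condition (A) covers ${\bf SL_n}$ and all of its inner forms in every characteristic. If $p$ is odd, then (B) covers every group of type $B$, $C$, $E_7$, or non-triality $D$. There is no restriction on the curve, on $|S|$, on the size of the constant field, or on the $K$-rank, and $\Gamma$ need not be a congruence subgroup. For example, the theorem applies to ${\bf SL_n}(\mathbb{F}_q[t])$ with $k=n-1$, and to ${\bf Sp_{2n}}(\mathbb{F}_q[t,t^{-1}])$ with $q$ odd and $k=2n$.

Our result has two limitations. Groups that satisfy neither hypothesis, among them those of type $E_8$, $F_4$ and $G_2$, are not treated. Also, one would like to show that the mod $p$ cohomology of $\Gamma$ below degree $k$ is that of its congruence completion. We do not prove this stronger statement.

\subsection{Outline of the proof}
The singular set contributes nothing at the top of the tower. This replaces $\Gamma$ by a finite free complex $Q$ of length $k$, and settles the degrees above $k$.

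For the degrees below $k$, we twist the coefficients by a tensor product of representations of $\bf G$, evaluated at $m$ variable points of a curve. When all the points are near $w$, twisting $\Lambda$ only replaces it by copies of itself. When each place of $S$ has suitable points near it, the twisted coefficients grow exponentially along $X$. We show that this growth kills compactly supported classes below degree $k$.

Every subvariety of small codimension in the space of $m$ points reaches a configuration of the second kind. A depth argument then carries the vanishing to the configurations of the first kind.

\subsection{Earlier ideas used}
The complex $Q$ goes back to Serre's stable simplices; see \cite{BC} for higher rank. The comparison of the singular set with a poset of finite subgroups is Brown's \cite[Chapter IX]{Br}. Deriving vanishing below the rank from complexes of opposite simplices is an idea of Bader--Sauer \cite{BS}. Sets like those of Section~\ref{s:sub} were studied by Schesler \cite{Sc} in sufficiently thick buildings. Systems of lattices on a building appear in work of Grosse-Kl\"onne \cite{GK}. Lemma~\ref{l:pro} is a version for inverse systems of the acyclicity lemma of Peskine--Szpiro \cite{PS}.

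\section{Preliminaries on $\Gamma$ and its singular set}

\subsection{Coefficients}
Let $M_n=\Fp[\Gamma/\Gamma_n]$ and $\mathcal{C}=\varinjlim M_n^*$, so that $\Lambda$ is the linear dual of $\mathcal{C}$. Then $H^i(\Gamma;\Lambda)$ is dual to
$$H_i(\Gamma;\mathcal{C})=\varinjlim_n H_i(\Gamma_n;\Fp),$$
where the maps are transfers.

By Shapiro's lemma we may replace $\Gamma$ by $\Gamma_1$ in Theorem~\ref{t:mt}. Since $\Gamma_1$ is residually $p$-finite, we assume from now on that all torsion in $\Gamma$ is $p$-torsion.

An inverse system of modules is \emph{pro-zero} if each term receives the zero map from some later term.

\subsection{Definition of $Q$}
The group $G=\prod_{v\in S}{\bf G}(K_v)$ acts on $X$ with a chamber as fundamental domain, and its cell stabilizers fix their cells pointwise. The subgroup $\Gamma$ is a lattice in $G$ \cite{H}. Hence $\sum 1/|\Gamma_\sigma|$, taken over the orbits of cells, converges, and only finitely many orbits are free. It follows that
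$$Q=C_*(X,\sing;\Fp)$$
is a complex of finitely generated free $\Fp\Gamma$-modules in degrees $0,\dots,k$.

We write $H_i(Q;M)$ and $H^i(Q;M)$ for the homology of $Q\otimes_\Gamma M$ and the cohomology of $\Hom_\Gamma(Q,M)$. These are the equivariant groups of the pair $(X,\sing)$. As $X$ is contractible, there are natural maps
$$H_i(\Gamma;M)\to H_i(Q;M),\qquad H^i(Q;M)\to H^i(\Gamma;M).$$

\begin{lemma}\label{l:sing}
Let $V$ be a finite-dimensional representation of $\Gamma$ over a field of characteristic $p$. Then $H_i(\Gamma;\mathcal{C}\otimes V)\to H_i(Q;\mathcal{C}\otimes V)$ is an isomorphism for every $i$.
\end{lemma}

\begin{proof}
We must show that $H^\Gamma_*(\sing;\mathcal{C}\otimes V)=0$.

Let $\mathcal{P}$ be the poset of nontrivial finite subgroups of $\Gamma$. Consider the union in $X\times|\mathcal{P}|$ of the sets $X^{P_a}\times[P_0<\dots<P_a]$. Its projections to $\sing$ and to $|\mathcal{P}|$ have contractible fibers, so these two complexes have the same equivariant homology. It therefore suffices to show that $H_*(N;\mathcal{C}\otimes V)=0$, where $N$ is the stabilizer in $\Gamma$ of a chain $P_0<\dots<P_a$.

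The $p$-group $P_a$ is unipotent. Since $\bf G$ is simply connected and $[K:K^p]=p$, a theorem of Gille \cite{Gi} places $P_a$ in the unipotent radical of a $K$-parabolic subgroup. By Borel--Tits \cite[\S3]{BT}, this parabolic subgroup can be chosen to contain the normalizer of $P_a$ in ${\bf G}(K)$. Its unipotent radical meets $\Gamma$ in an infinite nilpotent $p$-group $\Delta$.

Let $E$ be the centralizer of $P_a$ in $\Delta$. It is a normal subgroup of $N$. It is infinite, because the first infinite term of the upper central series of $\Delta$ has finitely many commutators with $P_a$, and so meets $E$ in a subgroup of finite index.

By the Hochschild--Serre spectral sequence, it is enough to prove that $H_*(E;\mathcal{C}\otimes V)=0$. The group $E$ acts unipotently on $V$, so we may take $V$ to be trivial. Now $E$ is locally finite, and $M_n^*$ is free over any given finite subgroup for large $n$. Thus $H_i(E;\mathcal{C})=0$ for $i>0$.

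Finally, let $\varphi\in M_n^*$ and choose $g\in E\cap\Gamma_n$ of order $p$. If $g\notin\Gamma_{n'}$, then $M_{n'}^*$ is free over $\langle g\rangle$. Since $g$ fixes $\varphi$, we have $\varphi=(1+g+\dots+g^{p-1})\varphi'$ for some $\varphi'\in M_{n'}^*$. So $\varphi$ vanishes in $H_0(E;\mathcal{C})$.
\end{proof}

Taking $V$ trivial and dualizing gives
\begin{equation}\label{e:Q}
H^i(\Gamma;\Lambda)\cong H^i(Q;\Lambda).
\end{equation}
The lemma also shows that $H_k(\Gamma;\Fp)\to H_k(\Gamma;\mathcal{C})$ factors through the finite group $H_k(Q;\Fp)$.

\section{Sublevel sets in a Euclidean building}\label{s:sub}

\subsection{Notation}
Fix $v\in S$ with $r={\rm rank}_{K_v}{\bf G}\geq1$, and put $H={\bf G}(K_v)$ and $Y=X_v$. Let $\bf B$ be a minimal $K_v$-parabolic subgroup. Let $U$ and $A$ be the groups of $K_v$-points of its unipotent radical and of a maximal $K_v$-split torus in $\bf B$.

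Let $\Sigma\subseteq Y$ be the apartment of $A$, and let $\mathfrak{c}$ be the chamber of $\partial Y$ that corresponds to $\bf B$. Each $U$-orbit in $Y$ meets $\Sigma$ exactly once. In particular, $AU$ acts cocompactly on $Y$.

Denote the vertices of $\mathfrak{c}$ by $\xi_1,\dots,\xi_r$. Let $U_i\leq U$ be the unipotent radical of the stabilizer of $\xi_i$. Choose a nontrivial cocharacter $\eta_i:K_v^\times\to A$ whose image translates $\Sigma$ along lines that end at $\xi_i$. If $U^i$ is the centralizer of $\eta_i$ in $U$, then $U=U_iU^i$.

\subsection{Chambers opposite to $\mathfrak{c}$}
Let $\Omega$ be the set of chambers of $\partial Y$ that are opposite to $\mathfrak{c}$. It is an open subset of $({\bf G}/{\bf B})(K_v)$, homeomorphic to $U$. Each $\mathfrak{d}\in\Omega$ spans an apartment of $Y$ together with $\mathfrak{c}$. Let $\Omega(x,\delta)$ be the set of $\mathfrak{d}$ for which this apartment comes within distance $\delta$ of the point $x\in Y$. This set is relatively compact in $\Omega$, and every compact subset of $\Omega$ lies in $\Omega(x,\delta)$ for large $\delta$.

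\begin{lemma}\label{l:opp}
Given $n$ and $\delta$, there are $n'$ and $\delta'$ with the following property. For every $x\in Y$, any $n$ chambers of $\Omega(x,\delta)$ lie in an $(r-2)$-connected union of at most $n'$ chambers of $\Omega(x,\delta')$.
\end{lemma}

\begin{proof}
By cocompactness of $AU$ we may fix $x$. For $\mathfrak{d}\in\Omega$, consider the chambers $\mathfrak{e}$ opposite to $\mathfrak{d}$ such that all chambers of the spherical apartment spanned by $\mathfrak{d}$ and $\mathfrak{e}$ belong to $\Omega$. These are the rational points of a Zariski open subset of ${\bf G}/{\bf B}$.

This subset is nonempty. Indeed, rational points are Zariski dense in the irreducible variety ${\bf G}/{\bf B}$, so some chamber $\mathfrak{c}'$ is opposite to every chamber of $\partial\Sigma$. An element of $H$ carries the opposite pair $(\mathfrak{c}',\mathfrak{c})$ to $(\mathfrak{c},\mathfrak{d})$, and it carries $\partial\Sigma$ to an apartment of the required kind.

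By density again, one $\mathfrak{e}$ works for any given $\mathfrak{d}_1,\dots,\mathfrak{d}_n$. The union of the $n$ resulting apartments is $(r-2)$-connected, by the usual shelling from their common chamber $\mathfrak{e}$. The same $\mathfrak{e}$ works for all nearby $n$-tuples, and the chambers of the apartments vary continuously with the tuple. Compactness now gives a uniform $\delta'$.
\end{proof}

\subsection{A dichotomy}
Let $f:Y\to\mathbb{R}$ be $U$-invariant and affine on $\Sigma$. Let $Y_t$ be the subcomplex spanned by the vertices at which $f\leq t$. Since $f$ is affine on simplices, $Y_t$ is a deformation retract of $f^{-1}(-\infty,t]$, and we use the two sets interchangeably in homology. The coefficients below lie in an arbitrary field.

\begin{lemma}\label{l:dich}
At least one of the following holds.
\begin{enumerate}
\item There is an integer $c\geq 0$ such that $H_j(Y_t,Y_{t'})\to H_j(Y_{t+c},Y_{t'+c})$ is zero for all $t'\leq t$ and all $j<r$.
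\item For some $i$, the groups $U_i$ and $\eta_i(K_v^\times)$ preserve $f$ and act trivially on every $H_j(Y_t,Y_{t'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ has the same slope $s_i$ along all rays that end at $\xi_i$. If some $s_i$ is negative, then the geodesic flow toward $\xi_i$ preserves sublevel sets and moves every compact set into $Y_{t'}$. So (1) holds with $c=0$.

Suppose that some $s_i$ is zero, so that the flow toward $\xi_i$ preserves $f$. Let $Y'=U^i\Sigma$. This is a union of lines ending at $\xi_i$, and $\eta_i(K_v^\times)$ acts on it by translating along these lines. A suitable value of $\eta_i$ contracts $U_i$. Hence each $u\in U_i$ fixes any given compact subset of $Y'$ after that subset has flowed far enough.

A compact subset of $Y$ lies in finitely many $U_i$-translates of $Y'$. So after flowing, any relative cycle lies in $Y'$ and is fixed by a prescribed $u\in U_i$. Thus $u$ fixes its class. The translations of $Y'$ are homotopic to the identity through maps that preserve $f$, so $\eta_i(K_v^\times)$ fixes the class too. This is (2).

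Suppose finally that all $s_i$ are positive. We construct a continuous map $\beta$ from the $(r-1)$-skeleton of $Y$ to $\partial Y$. Send each vertex $x$ into a chamber of $\Omega(x,0)$. Extend over the skeleta one at a time by Lemma~\ref{l:opp}, keeping the image of each simplex in a bounded number of chambers of $\Omega(x,\delta)$, where $x$ is a vertex of the simplex. After the last step there is a single $\delta$ such that $\beta(x)$ lies in a chamber of $\Omega(x,\delta)$ for every $x$ in the $(r-1)$-skeleton.

The ray from $x$ to $\beta(x)$ stays within $\delta$ of a parallel ray in an apartment spanned by $\mathfrak{c}$ and a chamber containing $\beta(x)$. Along the latter ray, $f$ decreases at a rate at least $\epsilon$, for a fixed $\epsilon>0$. Since $f$ is Lipschitz, its value at time $\tau$ on the ray from $x$ is at most $f(x)+c-\epsilon\tau$, for a fixed integer $c$. Moving a simplicial relative $j$-cycle along these rays, where $j<r$, proves (1).
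\end{proof}

\section{Lattices on the building}

Let $F$ be a complete discretely valued field of characteristic $p$, with valuation $\nu$ and valuation ring $\fo=\kappa[[\varpi]]$.

\subsection{Definition of $\mathcal{L}(W)$}
Let $W$ be a finite-dimensional continuous representation of $H$ over $F$. Choose $\fo$-lattices $W_x\subseteq W$, indexed equivariantly by the vertices of $Y$. For a simplex $\sigma$, let $W_\sigma=\bigcap_{x\in\sigma}W_x$. Then
$$\mathcal{L}(W)=\bigoplus_\sigma W_\sigma\,\sigma$$
is an $H$-invariant subcomplex of $C_*(Y;W)$. Modulo any power of $\varpi$ it is \emph{smooth}, meaning that every element has an open stabilizer.

Suppose that $W$ has a complete flag that is stable under $AU$, with $U$ acting trivially on the successive quotients. We call the characters $\chi:A\to F^\times$ on these quotients the \emph{weights} of $W$. Such a $W$ is \emph{nonsingular} if one of the following holds.
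\begin{itemize}
\item[(a)] The character $\chi\circ\eta_i$ is nontrivial for every weight $\chi$ and every $i$.
\item[(b)] Some central element of $H$ acts on $W$ as a scalar other than $1$.
\end{itemize}
The dual of a nonsingular representation is nonsingular.

\begin{proposition}\label{p:local}
If $W$ is nonsingular, then a single power of $\varpi$ annihilates $H_j(\mathcal{L}(W)\otimes\fo/\varpi^a)$ for all $a\geq1$ and all $j<r$.
\end{proposition}

\begin{proof}
Fix $j<r$. Let $T=\bigoplus_a\fo/\varpi^a$ and $\mathcal{H}=H_j(\mathcal{L}(W)\otimes T)$. We must show that $\mathcal{H}$ has bounded exponent.

Intersecting the lattices with the flag filters $\mathcal{L}(W)$ by $AU$-invariant subcomplexes. Each quotient $\mathcal{L}_\chi$ is $\fo$-free. It is the complex of an $AU$-equivariant system of lattices in the line on which $A$ acts by $\chi$.

Let $f$ be $U$-invariant and affine on $\Sigma$, with $f(zx)=f(x)+\nu(\chi(z))$ for $z\in A$. Another equivariant system of lattices in the same line gives the complex
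$$\mathcal{L}_f=\Big\{\sum c_\sigma\sigma \;:\; \nu(c_\sigma)\geq\max_\sigma f\Big\}.$$
The group $AU$ has finitely many orbits of simplices, so each of $\mathcal{L}_\chi$ and $\mathcal{L}_f$ contains a fixed $\varpi$-power multiple of the other. Thus an element of $\fo[AU]$ that annihilates $H_j(\mathcal{L}_f\otimes T)$ also annihilates $H_j(\mathcal{L}_\chi\otimes T)$, after multiplication by a fixed power of $\varpi$.

Expanding coefficients in powers of $\varpi$ gives
$$\mathcal{L}_f\otimes\fo/\varpi^a=\bigoplus_{t\in\mathbb{Z}}\varpi^t\,C_*(Y_t,Y_{t-a};\kappa).$$
Here multiplication by $\varpi$ is induced by the inclusions of pairs. In case (1) of Lemma~\ref{l:dich}, $\varpi^c$ therefore annihilates $H_j(\mathcal{L}_f\otimes T)$. In case (2), this module is annihilated by $u-1$ for $u\in U_i$, and by $z-\chi(z)$ for $z\in\eta_i(K_v^\times)$. In that case $\chi(z)$ is a unit.

Let $U_0=\bigcap_iU_i$. This group is noncompact, since it contains the root group of the highest relative root. By the preceding paragraphs, there is a $c$ such that $\mathcal{H}'=\varpi^c\mathcal{H}$ is annihilated by all products
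$$(u_1-1)\cdots(u_d-1),\qquad u_1,\dots,u_d\in U_0,\quad d=\dim W.$$

The group $H$ is perfect and is generated by the unipotent radicals of its parabolic subgroups \cite[I.1.5, I.2.3]{M}. By a theorem of Tits \cite{P}, each proper open subgroup of $H$ is therefore compact. So a $U_0$-fixed vector in a smooth $H$-module is fixed by $H$. Applying this repeatedly, we see that $\mathcal{H}'$ has a finite filtration by submodules with $H$ acting trivially on the quotients. As $H$ is perfect, it acts trivially on $\mathcal{H}'$.

If (b) holds, then a central element acts on $\mathcal{L}(W)$ as a scalar $\zeta\neq1$. Hence $(\zeta-1)\mathcal{H}'=0$.

If (a) holds, then for each weight $\chi$ in case (2) choose $z_\chi\in\eta_i(K_v^\times)$ with $\chi(z_\chi)\neq1$. For large $c$, the product of the operators $z_\chi-\chi(z_\chi)$ annihilates $\mathcal{H}'$. It acts there as the nonzero scalar $\prod(1-\chi(z_\chi))$.

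In either case $\mathcal{H}$ has bounded exponent.
\end{proof}

\subsection{Compactly supported classes}
We now use all the places of $S$.

\begin{proposition}\label{p:int}
For each $v\in S$, let $W_v$ be a finite-dimensional continuous representation of ${\bf G}(K_v)$ over $F$, nonsingular whenever $\dim X_v\geq1$. Let $N$ be a free $\fo$-module of finite rank with a linear action of $\Gamma$, and put $V=N\otimes\bigotimes_vW_v$. Then $H^i(Q;V)\to H^i(\Gamma;V)$ is zero for $i<k$.
\end{proposition}

\begin{proof}
Let $\mathcal{L}=\bigotimes_v\mathcal{L}(W_v^*)$. If $X_v$ is a point, the factor at $v$ is just an invariant lattice.

Every $\fo/\varpi^a$-module is a direct sum of cyclic modules. So Proposition~\ref{p:local} holds with any such module in place of $\fo/\varpi^a$, and with the same power of $\varpi$. The spectral sequence of a tensor product of complexes then shows, by induction on $|S|$, that a single power of $\varpi$ annihilates $H_j(\mathcal{L}\otimes\fo/\varpi^a)$ for all $a$ and all $j<k$.

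Since $\fo/\varpi^a$ is self-injective, the same is true of $H^j(\Hom(\mathcal{L},N/\varpi^aN))$. By the Milnor sequence for the limit over $a$, the module $H^j(\Hom(\mathcal{L},N))$ has bounded exponent for $j<k$. Hence so does the hypercohomology $H^i(\Gamma;\Hom(\mathcal{L},N))$ for $i<k$.

The complex $\Hom(\mathcal{L},N)$ is a subcomplex of $C^*(X;V)$, and the latter is a resolution of $V$. The induced map
$$H^i(\Gamma;\Hom(\mathcal{L},N))\to H^i(\Gamma;V)$$
has a vector space over $F$ as its target, so it is zero for $i<k$.

A cocycle in $\Hom_\Gamma(Q_i,V)$ is an equivariant cocycle on $X$ supported on finitely many orbits of cells. A nonzero multiple of it therefore lies in $\Hom(\mathcal{L},N)$, and so its class in $H^i(\Gamma;V)$ vanishes.
\end{proof}

\section{A family of representations}

\subsection{Definition of $\mathcal{V}$}
Choose a finite separable extension $K'$ of $K$ that splits $\bf G$. Let $\mathbb{F}$ be its constant field, let $C$ be its smooth projective curve over $\mathbb{F}$, and let $\mathcal{O}'$ be the integral closure of $\mathcal{O}_S$ in $K'$.

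We choose a representation $\rho$ of $\bf G$ over $K'$. Under hypothesis (A), it is the standard representation of ${\bf G}_{K'}\cong{\bf SL_d}$. Under hypothesis (B), it is an irreducible representation on which some central element of ${\bf G}(K)$ acts as a scalar $\zeta\neq1$. Note that $\zeta\in\mathbb{F}$.

Let $L$ be a $\Gamma$-invariant $\mathcal{O}'$-lattice in the space of $\rho$. Put $m=k(|S|+2)$, and define
$$R=\mathcal{O}'\otimes_{\mathbb{F}}\dots\otimes_{\mathbb{F}}\mathcal{O}',\qquad \mathcal{V}=L\otimes_{\mathbb{F}}\dots\otimes_{\mathbb{F}}L,$$
with $m$ factors in each. Then $R$ is a regular domain of dimension $m$. The module $\mathcal{V}$ is finitely generated and projective over $R$, and $\Gamma$ acts on it diagonally and $R$-linearly.

\subsection{Choice of a valuation}

\begin{lemma}\label{l:val}
Let $\fp$ be a prime of $R$ of height $h<k$. Then its residue field $\kappa(\fp)$ embeds in a complete discretely valued field $F$ such that $\mathcal{V}\otimes_RF$ has the form required of $V$ in Proposition~\ref{p:int}.
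\end{lemma}

\begin{proof}
Let $Z\subseteq C^m$ be the closure of $\fp$, with coordinates $y_1,\dots,y_m$. We also write $y_j$ for the corresponding homomorphism $\mathcal{O}'\to\kappa(\fp)$. Choose a set $I$ of $m-h$ indices such that $Z\to C^I$ is surjective. For a point $z$ of the scheme $Z$, let $J_v(z)$ be the set of $j$ for which $y_j(z)$ is a closed point above $v$. These sets are empty at the generic point.

We obtain $z$ from the generic point by a sequence of steps. Suppose that the current point maps to the generic point of $C^{I'}$, where $I'\subseteq I$ is the set of indices not yet used. Its closure surjects onto $C^{I'}$. So for any $j\in I'$ and $v\in S$, we can specialize the point to make $y_j$ lie above $v$, while keeping it generic in $C^{I'-\{j\}}$. This step adds $j$ to $J_v$. It may also add indices outside $I$ to some of the sets $J_{v'}$, but that can happen at most $h$ times in all.

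Under (B), let $\ell$ be the order of $\zeta$. In one round, go through $S$ and take a step at $v$ whenever $\ell$ divides $|J_v|$. Among the first $h+1$ rounds, there is one in which no index outside $I$ is added. At the end of that round, no $|J_v|$ is divisible by $\ell$. We have used at most $(h+1)|S|\leq|I|$ indices.

Under (A), note that a nonconstant $y_{j'}$ with $j'\notin I$ is algebraically dependent on at most one of the $y_j$ with $j\in I$. We avoid those indices $j$, of which there are at most $h$, and take one step for each $v$. Then $J_v$ contains an index $j_v$ such that $(y_{j_v},y_j):Z\to C^2$ is dominant for every other $j\in J_v$.

Now let $F$ be the completion of $\kappa(\fp)$ at a discrete valuation centered at $z$. If $j$ lies in no $J_v$, then $y_j(\mathcal{O}')\subseteq\fo$. Let $N$ be the tensor product of the lattices $L\otimes_{y_j}\fo$ over these $j$. If $j\in J_v$, then $y_j$ extends continuously to a completion of $K'$ above $v$. So
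$$W_v=\bigotimes_{j\in J_v}L\otimes_{y_j}F$$
is a continuous representation of ${\bf G}(K_v)$. It has a flag of the required kind, because $\rho$ is algebraic. We have $\mathcal{V}\otimes_RF=N\otimes\bigotimes_vW_v$, and it remains to check that $W_v$ is nonsingular.

Under (B), a central element acts on $W_v$ as $\zeta^{|J_v|}\neq1$.

Under (A), write ${\bf G}(K_v)={\rm SL}_{r+1}(D)$ for a central division algebra $D$. We may take $\eta_i(x)$ to be diagonal, with $i$ entries $x^{r+1-i}$ and with its other entries $x^{-i}$. It has no zero weight on $\rho$. So every weight of $W_v$ satisfies
$$\chi(\eta_i(x))=\prod_{j\in J_v}y_j(x)^{n_j}\quad\text{for }x\in K^\times,\qquad\text{with all }n_j\neq0.$$
On the normalization of $Z$, each of the dominant maps $(y_{j_v},y_j)$ contracts only finitely many prime divisors to points. Hence some prime divisor is contracted to a point of $C$ by $y_{j_v}$, but by no other $y_j$ with $j\in J_v$. If $x\in K^\times$ vanishes at that point, then $\chi(\eta_i(x))$ has nonzero order along the divisor. Thus $\chi\circ\eta_i$ is nontrivial.
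\end{proof}

\begin{corollary}\label{c:fiber}
If $\fp$ has height less than $k$, and $i<k$, then the inverse system $H^i(Q;M_n\otimes\mathcal{V}\otimes_R\kappa(\fp))$ is pro-zero.
\end{corollary}

\begin{proof}
We may extend scalars to the field $F$ of Lemma~\ref{l:val}. Put $V=\mathcal{V}\otimes_RF$. Apply Proposition~\ref{p:int} to $M_n\otimes V$, absorbing $M_n$ into $N$. Dualizing shows that
$$H_i(\Gamma;M_n^*\otimes V^*)\to H_i(Q;M_n^*\otimes V^*)$$
is zero for every $n$. By Lemma~\ref{l:sing}, the direct limit of these maps is an isomorphism. So the direct limit of the finite-dimensional spaces on the right is zero, and the system of their duals is pro-zero.
\end{proof}

\section{From small height to all heights}

\begin{lemma}\label{l:pro}
Let $(P_n)$ be an inverse system of complexes of finitely generated projective $R$-modules in degrees $0,\dots,k$. Suppose that $(H^i(P_n\otimes\kappa(\fp)))$ is pro-zero whenever $i<k$ and $\fp$ has height less than $k$. Then $(H^i(P_n))$ is pro-zero for $i<k$.
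\end{lemma}

\begin{proof}
We use induction on $i$. Let $N_n=H^i(P_n)$. For fixed $n$, the supports of the images of $N_{n'}\to N_n$ decrease as $n'$ grows, so they stabilize at a closed set $Z_n$. We must show that every $Z_n$ is empty.

If not, choose $\fp$ of least height in $\bigcup_nZ_n$, and localize at $\fp$. For each $n$, the image of $N_{n'}$ in $N_n$ now has finite length when $n'$ is large, so these images stabilize. The stable images form a nonzero system with surjective maps. Hence there is a nonzero compatible sequence $(e_n)$ with $e_n\in H^0_{\fp}(N_n)$, where $H^*_{\fp}$ denotes local cohomology.

Suppose that $\fp$ has height less than $k$. By induction on $a$, the system $H^i(P_n/\fp^aP_n)$ is pro-zero for each $a$. So $e_n$ vanishes in $H^i(P_n/\fp^aP_n)$ for all $a$. By the Artin--Rees lemma, $e_n\in\bigcap_a\fp^aN_n=0$, a contradiction.

Suppose that $\fp$ has height at least $k$. Then $R_{\fp}$ has depth greater than $i$, so $H^i_{\fp}(P_n)=0$. In the spectral sequence
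$$H^a_{\fp}(H^b(P_n))\Longrightarrow H^{a+b}_{\fp}(P_n),$$
the term $H^0_{\fp}(N_n)$ therefore has a natural finite filtration whose quotients are subquotients of the modules $H^a_{\fp}(H^{i-a+1}(P_n))$ with $a\geq2$. These form pro-zero systems by the induction hypothesis. So $(H^0_{\fp}(N_n))$ is pro-zero, which is again a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:mt}}

By \eqref{e:Q}, it suffices to compute $H^i(Q;\Lambda)$. This vanishes for $i>k$, and it is finitely presented for $i=k$.

\subsection{Degrees below $k$}
Let $i<k$, and put $P_n=\Hom_\Gamma(Q,M_n\otimes\mathcal{V})$. By Corollary~\ref{c:fiber} and Lemma~\ref{l:pro}, the system $(H^i(P_n))$ is pro-zero.

Choose a maximal ideal $\mathfrak{m}$ of $R$ all of whose coordinates lie above $w$, and let $\mathcal{V}_a=\mathcal{V}/\mathfrak{m}^a\mathcal{V}$. By the Artin--Rees lemma, $\varprojlim_aH^i(Q;M_n\otimes\mathcal{V}_a)$ is the $\mathfrak{m}$-adic completion of $H^i(P_n)$. Therefore
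\begin{equation}\label{e:lim}
\varprojlim_{a,n}H^i(Q;M_n\otimes\mathcal{V}_a)=0.
\end{equation}

For fixed $a$ and large $n$, the group $\Gamma_n$ acts trivially on the finite module $\mathcal{V}_a$. The map $g\otimes x\mapsto g\otimes g^{-1}x$ then identifies $M_n\otimes\mathcal{V}_a$ with the same tensor product having trivial action on the second factor. Inverse limits of finite groups are exact, so
$$\varprojlim_nH^i(Q;M_n\otimes\mathcal{V}_a)\cong H^i(Q;\Lambda)\otimes\mathcal{V}_a,$$
compatibly in $a$.

The maps $\mathcal{V}_{a+1}\to\mathcal{V}_a$ are surjective. So the limit in \eqref{e:lim} surjects onto $H^i(Q;\Lambda)\otimes\mathcal{V}_1$. Since $\mathcal{V}_1\neq0$, we conclude that $H^i(Q;\Lambda)=0$.

\subsection{Degree $k$}
Suppose that $H^k(\Gamma;\Lambda)=0$. Then $\Hom_\Gamma(Q,\Lambda)$ is a bounded exact complex of finitely generated free modules, so the alternating sum of their ranks is zero. By Shapiro's lemma, the same holds for each $\Gamma_n$ with its own complex $Q$. Counting the free orbits of $\Gamma_n$ and dividing by $[\Gamma:\Gamma_n]$ gives
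$$\sum_{\Gamma_\sigma\cap\Gamma_n=1}\frac{(-1)^{\dim\sigma}}{|\Gamma_\sigma|}=0,$$
where $\sigma$ runs over the $\Gamma$-orbits of cells of $X$ that satisfy the stated condition.

As $n\to\infty$, the left side tends to the absolutely convergent sum over all orbits. That sum is the Euler--Poincar\'e measure of $\Gamma\backslash G$, which is nonzero by Serre \cite[\S3.4]{Se}. This contradiction completes the proof of Theorem~\ref{t:mt}.

\subsection{Proof of Corollary~\ref{c:dual}}
By Theorem~\ref{t:mt} and \eqref{e:Q}, the complex $\Hom_\Gamma(Q,\Lambda)$ is a resolution of $\mathcal{D}$ by finitely generated free right $\Lambda$-modules. The stated isomorphism follows from
$$\Hom_\Gamma(Q,\Lambda)\otimes_\Lambda M=\Hom_\Gamma(Q,M).$$
If $\bf G$ is $K$-anisotropic, then it has no proper $K$-parabolic subgroup. By Gille's theorem $\Gamma$ has no $p$-torsion, so $\sing$ is empty. \qed

\begin{thebibliography}{99}

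\bibitem{BS} Bader, U., and Sauer, R., \textit{Higher property T and below-rank phenomena of lattices.} arXiv:2511.20192.

\bibitem{BC} B\"ockle, G., and Chinthalagiri Venkata, S., \textit{The unstable complex in Bruhat--Tits buildings for arithmetic groups over function fields.} arXiv:2603.09754.

\bibitem{BT} Borel, A., and Tits, J., \textit{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs. I.} Invent. Math. \textbf{12} (1971), 95--104.

\bibitem{Br} Brown, K., \textit{Cohomology of groups.} Graduate Texts in Mathematics \textbf{87}, Springer (1982).

\bibitem{BKW} Bux, K.-U., K\"ohl, R., and Witzel, S., \textit{Higher finiteness properties of reductive arithmetic groups in positive characteristic: the rank theorem.} Ann. of Math. \textbf{177} (2013), 311--366.

\bibitem{CE} Calegari, F., and Emerton, M., \textit{Completed cohomology---a survey.} London Math. Soc. Lecture Note Ser. \textbf{393} (2012), 239--257.

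\bibitem{Gi} Gille, P., \textit{Unipotent subgroups of reductive groups in characteristic $p>0$.} Duke Math. J. \textbf{114} (2002), 307--328.

\bibitem{GK} Grosse-Kl\"onne, E., \textit{Acyclic coefficient systems on buildings.} Compos. Math. \textbf{141} (2005), 769--786.

\bibitem{H} Harder, G., \textit{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern.} Invent. Math. \textbf{7} (1969), 33--54.

\bibitem{M} Margulis, G., \textit{Discrete subgroups of semisimple Lie groups.} Springer (1991).

\bibitem{PS} Peskine, C., and Szpiro, L., \textit{Dimension projective finie et cohomologie locale.} Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{P} Prasad, G., \textit{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits.} Bull. Soc. Math. France \textbf{110} (1982), 197--202.

\bibitem{Sc} Schesler, E., \textit{The $\Sigma$-invariants of $S$-arithmetic subgroups of Borel groups.} J. Pure Appl. Algebra \textbf{227} (2023).

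\bibitem{Se} Serre, J.-P., \textit{Cohomologie des groupes discrets.} Ann. of Math. Studies \textbf{70} (1971), 77--169.

\bibitem{SW} Studenmund, D., and Wortman, K., \textit{Semidualities from products of trees.} arXiv:1611.00098.

\bibitem{St} Stuhler, U., \textit{Homological properties of certain arithmetic groups in the function field case.} Invent. Math. \textbf{57} (1980), 263--281.

\bibitem{W} Wortman, K., \textit{An infinitely generated virtual cohomology group for noncocompact arithmetic groups over function fields.} arXiv:1312.6735.

\end{thebibliography}
\end{document}
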